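\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\labelenumi}{\alph{enumi})}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\chr}{\operatorname{char}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sm}{{\mathbf{Sm}}}
\newcommand{\PST}{{\mathbf{PST}}}
\newcommand{\NST}{{\mathbf{NST}}}
\newcommand{\RSC}{{\mathbf{RSC}}}
\newcommand{\Rec}{{\mathbf{Rec}}}
\newcommand{\Nis}{{\text{\rm Nis}}}
\newcommand{\Ztr}{{\mathbb Z}_{\text{\rm tr}}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\L}{{\mathcal L}}
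\newcommand{\E}{{\mathcal E}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}

\begin{document}

\title{Extensions of reciprocity sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the question of Kahn, Saito and Yamazaki whether reciprocity is
preserved by extensions. For presheaves with transfers it is not, over any
field. For Nisnevich sheaves with transfers over a perfect field it is.
\end{abstract}

\maketitle

\section{Introduction}
Let $\PST$ be the category of presheaves with transfers on the category $\Sm$
of smooth separated schemes of finite type over a field $k$. A modulus pair for
$X\in\Sm$ is a proper scheme $\bar X$ with an effective Cartier divisor $D$ such
that $X=\bar X-|D|$. An elementary correspondence $H$ from $\A^1\times T$ to $X$
is admissible if, on the normalization of its closure in
$\P^1\times T\times\bar X$, the pull-back of $D$ is bounded by the pull-back of
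$\infty$. Let $h_0(\bar X,D)$ be the quotient of $\Ztr(X)$ by the cycles
$$\partial H=H|_{0\times T}-H|_{1\times T}$$
with $H$ admissible. A section $a\in F(X)$ has modulus $(\bar X,D)$ if
$a:\Ztr(X)\to F$ factors through $h_0(\bar X,D)$, and $\RSC$ is the category of
those $F\in \PST$ all of whose sections have a modulus \cite{ksy2}. It contains
the homotopy invariant presheaves, but also $\G_a$ and $\Omega^i$. If one imposes
the condition for quasi-affine $X$ only, one obtains the category
$\Rec\supseteq\RSC$ of \cite{ksy1}. The two categories contain the same Nisnevich
sheaves \cite[Thm.\ 2]{ksy2}, which are called reciprocity sheaves.

Both categories are closed under subobjects and quotients. Kahn, Saito and
Yamazaki asked whether $\Rec$ is closed under extensions in $\PST$
\cite[Question 1]{ksy1}. They asked the same for $\RSC$ in \cite[\S 2.2]{ksy2},
where they gave a formal reformulation and remarked that the question appears to
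be very difficult. The answer to both questions is negative:

\begin{theorem}\label{presheaf}
Over every field there is an exact sequence $0\to F'\to F\to F''\to 0$ in $\PST$
such that $F'\in\RSC$ and $F''$ is homotopy invariant, but $F\notin\Rec$.
In particular, neither $\Rec$ nor $\RSC$ is closed under extensions.
\end{theorem}

In our example $F'$ vanishes on affine schemes, so that the example disappears
upon sheafification. This leaves the question for the category $\NST$ of
Nisnevich sheaves with transfers. Saito \cite[Thm.\ 0.1]{saito} proved that
sheafification preserves $\RSC$, which implies that quotient sheaves of
reciprocity sheaves are reciprocity sheaves. Our main result is

\begin{theorem}\label{sheaf}
Let $k$ be perfect, and let $0\to F'\to F\to F''\to 0$ be exact in $\NST$. If $F'$
and $F''$ are reciprocity sheaves, then so is $F$. Thus the reciprocity sheaves
form a Serre subcategory of $\NST$.
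\end{theorem}

The difficulty is that one modulus has to work for correspondences of unbounded
degree. We get around this by a description of reciprocity sheaves which does not
mention moduli. Let $W$ be the henselization of a smooth scheme at a point $w$,
which need not be closed. We call $\beta\in\Cor(W,Y)$ {\it small} if
$\beta|_w=0$ in $\Cor(w,Y)$, and if every point of the support $|\beta|$ above $w$
maps to a closed point of $Y$.

\begin{theorem}\label{criterion}
Let $k$ be perfect. Then $F\in\NST$ is a reciprocity sheaf if and only if the
following conditions hold.

a) For $X\in\Sm$ and $x\in X$, we have $H^0_x(X_\Nis,F)=0$ if $x$ has positive
codimension, and $H^1_x(X_\Nis,F)=0$ if $x$ has codimension $2$.

b) The map $F(K)\to F(\P^1_K)$ is bijective for every finitely generated field
extension $K$ of $k$.

c) For every $(W,w)$ as above, every element of $\ker\big(F(W)\to F(w)\big)$ is of
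the form $\beta^*b$, with $Y\in\Sm$ affine, $b\in F(Y)$, and $\beta\in\Cor(W,Y)$
small.
\end{theorem}

The necessity of a) is part of Saito's purity theorem, which states that
$H^i_x(X_\Nis,F)=0$ for a reciprocity sheaf $F$, a point $x$ of codimension $n>0$,
and $i\ne n$ \cite[Thm.\ 0.2]{saito}. The necessity of b) is the
$\P^1$-invariance of reciprocity sheaves \cite[Thm.\ 8]{ksy1}. From c) we
deduce that the polar part of a section along an arc does not change if the arc
is moved slightly. This is a valuative form of the condition of Abbes and T.\ Saito,
which R\"ulling and S.\ Saito \cite{rs} used, under normal crossing hypotheses, to
compute the moduli of sections of a sheaf already known to have reciprocity.
The proofs of Theorems \ref{sheaf} and \ref{criterion} do not use resolution of
singularities.

\medskip

{\it Notation:} We refer to \cite{mvw} for finite correspondences, and write $t$
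for the coordinate of $\A^1$. Every $X\in\Sm$ has a modulus pair $(\bar X,D)$ by
Nagata's theorem. A section over $X$ which has some modulus has modulus
$(\bar X,nD)$ for all large $n$, as one sees on a compactification dominating
both. The presheaves $h_0(\bar X,D)$ lie in $\RSC$ \cite[Thm.\ 1]{ksy2}.

\section{The presheaf case}
In this section $k$ is arbitrary. The example rests on the classical fact that a
non-torsion line bundle of degree zero on an elliptic curve gives a non-torsion
class in the local class group of a cone over the curve.

Consider Tate's normal form
$$\E:\quad y^2+(1-b_2)xy-b_1y=x^3-b_1x^2,\qquad P=(0,0),$$
the universal elliptic curve with a point which is nowhere of order $1$, $2$ or $3$.
Let $B\subseteq\Spec k[b_1,b_2]$ be the affine open subscheme on which $\E$ is
smooth and, if $\chr k>0$, ordinary. Let $B_n\subseteq B$ be the locus where $P$
has exact order $n$. The zero section of $\E[n]$ has open and closed image,
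because the fibers are ordinary if $\chr k>0$. Hence the order of $P$ is locally
constant on the locus $nP=0$, so the $B_n$ are closed, and they are pairwise
disjoint.

The letter $\ell$ will denote a prime with $\ell\geq5$ and $\ell\ne\chr k$. With its
reduced structure, $B_\ell$ is a dense open subscheme of the modular curve
$\bar B_\ell=X_1(\ell)_k$, which is smooth, projective and geometrically connected
of genus $(\ell-5)(\ell-7)/24$, see \cite{km}. Let $\Sigma_\ell$ be the reduced
divisor $\bar B_\ell-B_\ell$. We write $\Pic(\bar B_\ell,n\Sigma_\ell)$ for the
quotient of the group of zero-cycles $Z_0(B_\ell)$ by the divisors of functions
congruent to $1$ modulo $n\Sigma_\ell$.

Let $\L=\O_\E(P-0)$, let $\L^\times\to\E$ be the associated $\G_m$-torsor, and let
$S=\A^2-\{0\}$. Using $x:\E\to\P^1$ and the projection $S\to\P^1$, we define
$$X=\L^\times\times_{\P^1}S.$$
This scheme is smooth and connected. Since $\E\to B\times\P^1$ is finite flat of
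degree $2$, the map $q:X\to B\times S$ is affine, hence $X$ is quasi-affine.
We fix generators $z_1,\dots,z_r$ of the $k$-algebra $\O(B)$, and a modulus pair
$(\bar X,D)$ for $X$ such that all $z_j$ are sections of $\O(D)$.

If $Y\in \Sm$ is affine, then for all $T\in\Sm$ restriction is a bijection
\begin{equation}\label{hartogs}
\Cor(T\times\A^2,Y)\xrightarrow{\ \sim\ }\Cor(T\times S,Y).
\end{equation}
Indeed, the minimal polynomials of the coordinates of $Y$ on an elementary
correspondence have coefficients in $\O(T\times S)=\O(T\times\A^2)$, so that its
closure is finite over $T\times\A^2$. For $\alpha\in\Cor(T\times S,X)$, let
$\bar\alpha\in\Cor(T\times\A^2,B\times\A^2)$ be the extension of $q\circ\alpha$, and
let $f_1,f_2$ be the coordinates of the $\A^2$ in the target. The intersection of
$|\bar\alpha|$ with $\{f_1=f_2=0\}$ lies over $T\times0$, hence is finite over $T$.
Therefore the intersection is proper, and the intersection cycle is an element
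$$\theta(\alpha)\in\Cor(T,B).$$
This is natural in $T$, i.e., for $\gamma\in\Cor(T',T)$ we have
\begin{equation}\label{natural}
\theta(\alpha\circ(\gamma\times\id_S))=\theta(\alpha)\circ\gamma .
\end{equation}
Indeed, \eqref{hartogs} is natural in $T$. So by associativity and the projection
formula, both sides are the push-forward of the proper intersection of
$\gamma$, $\bar\alpha$ and $\{f_1=f_2=0\}$ on
$T'\times T\times\A^2\times B\times\A^2$.

\begin{lemma}\label{support}
Every component of $\theta(\alpha)$ is contained in $T\times B_n$ for some $n$.
\end{lemma}

\begin{proof}
We can assume that $T$ is connected and that $\alpha$ is an elementary
correspondence $Z$. Let $\tilde Z$ be the normalization of $T\times\A^2$ in $k(Z)$.
The part of $\tilde Z$ over $T\times S$ maps to $X$. The induced map to
$B\times\A^2$ extends to $\tilde Z$ by normality, and gives a finite surjection
$\tilde Z\to|\bar\alpha|$. Let $\zeta\in\tilde Z$ lie over the generic point of a
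component of $\theta(\alpha)$, let $A$ be its local ring, and let $\kappa$ be its
residue field. Since the $B_n$ are closed, it suffices to show that $P$ is a torsion
point of $\E_\kappa$.

The point $\zeta$ lies over the generic point of $T\times0$. Thus $A$ is normal of
dimension $2$, its punctured spectrum $U$ maps to $X$, and the ideal $(f_1,f_2)$ is
primary to the maximal ideal. In particular this ideal is not principal, so that
$(f_1:f_2):U\to\P^1$ does not extend to $\Spec A$. Hence $U\to\E$ does not extend
either. By Zariski's main theorem, the closure of its graph in $\E_A$ contains
$\E_\kappa$. Let $V$ be a resolution of this closure \cite{lipman78}. Then
$V\to\Spec A$ is an isomorphism over $U$, and there is an exceptional curve
$\Gamma$ which is finite and surjective over $\E_\kappa$.

The pull-back $\L_V$ is trivial on $U$, hence $\L_V\cong\O(G)$ for an exceptional
divisor $G$. Since $\L$ has degree zero on $\E_\kappa$, the divisor $G$ has degree
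zero on all exceptional curves. The intersection form on these is negative definite
\cite[Lemma 14.1]{lipman69}, so $G=0$. Thus $\L$ is trivial on $\Gamma$, and taking
the norm we see that $\L$ is torsion on $\E_\kappa$.
\end{proof}

Let $\theta_\ell(\alpha)\in\Cor(T,B_\ell)$ be the part of $\theta(\alpha)$ supported
on $T\times B_\ell$. By the Lemma, and because the $B_n$ are disjoint,
$\theta_\ell$ satisfies \eqref{natural} as well. For $T=\Spec k$ we obtain
homomorphisms $\theta_\ell:\Cor(S,X)\to Z_0(B_\ell)$.

\begin{proposition}\label{three}
a) For all $\ell$ and $n\geq 1$, the map $\theta_\ell$ induces a homomorphism
$$h_0(\bar X,nD)(S)\to\Pic(\bar B_\ell,n\Sigma_\ell).$$

b) For all $\ell$ and $n\geq1$, there is a $\rho\in\Cor(S,X)$ which vanishes in
$h_0(\bar X,nD)(S)$ and satisfies $\theta_\ell(\rho)\ne0$.

c) Let $T\in\Sm$ and $H\in\Cor(\A^1\times T,X)$. Then for all but finitely many
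$\ell$, we have $\theta_\ell(\partial H\circ\beta)=0$ for all $\beta\in\Cor(S,T)$.
\end{proposition}

\begin{proof}
a) Let $H\in\Cor(\A^1\times S,X)$ be elementary and admissible for $(\bar X,nD)$.
Then $z_j^n/t$ is regular on the part of the normalized closure of $H$ which lies
over $(\P^1-0)\times S$. Since this part is proper over $(\P^1-0)\times S$, the
minimal polynomial of $z_j^n/t$ has coefficients in
$\O((\P^1-0)\times S)=\O(\A^2)[1/t]$. The same equation holds on $|\bar H|$ for
$t\ne0$. Hence $z_j^n/t$ is integral over $k[1/t]$ on every component $\Gamma$ of
$\theta_\ell(H)$.

We have $\theta_\ell(\partial H)=\partial\theta_\ell(H)$, and $\partial\Gamma=0$ if
$\Gamma\to B_\ell$ is constant. Otherwise let $\bar\Gamma$ be the regular projective
model of $\Gamma$. Its points over $\Sigma_\ell$ lie over $t=\infty$, and at every
point of $\Sigma_\ell$ some $z_j$ has a pole, because $B_\ell$ is closed in $B$.
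It follows that $1-1/t\equiv1$ modulo the pull-back of $n\Sigma_\ell$. The norm of
$1-1/t$ to $\bar B_\ell$ is then congruent to $1$ modulo $n\Sigma_\ell$, and has
divisor $-\partial\Gamma$.

b) Over a dense open subscheme $B'\subseteq B_\ell$, the bundle $\L^{\otimes\ell}$
has a nowhere vanishing section. Its $\ell$-th roots form a subscheme
$\E'\subseteq\L^\times$ which is finite \'etale over $\E_{B'}$. The subscheme
$\E'\times_{\P^1}S$ of $X$ is finite flat of degree $2\ell$ over $B'\times S$, and
defines $\sigma\in\Cor(B'\times S,X)$. Since $q\circ\sigma$ is $2\ell$ times the
inclusion, $\theta_\ell(\sigma)$ is $2\ell$ times the inclusion $B'\to B_\ell$.

On the normalization $\tilde\sigma$ of the closure of $|\sigma|$ in
$\bar B_\ell\times S\times\bar X$, the pull-back of $nD$ is supported over
$\bar B_\ell-B'$. It is therefore bounded by the pull-back of an effective divisor
$G$ with support $\bar B_\ell-B'$. Choose a finite map $t:\bar B_\ell\to\P^1$ with
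$t^*\infty\geq G$, and let $\gamma\in\Cor(\A^1,B')$ be the transpose of its graph.
The components of $H=\sigma\circ(\gamma\times\id_S)$ are admissible for
$(\bar X,nD)$, because this can be checked on the finite cover $\tilde\sigma$ of
their normalized closures. For $\rho=\partial H$ we get from \eqref{natural}
$$\theta_\ell(\rho)=2\ell\,\big([t^{-1}(0)]-[t^{-1}(1)]\big)\ne0.$$

c) We can assume that $T$ is connected. For $j=1,2$ there is a polynomial
$Q_j\in\O(T)[t,b_j]$ which is monic in $b_j$ and vanishes on $|H|$. Let $e$ bound
the total degrees of $Q_1$ and $Q_2$.

Suppose that $\theta_\ell(\partial H\circ\beta)\ne0$, where we can take $\beta$ to
be elementary. Let $H'=H\circ(\id\times\beta)$. Then $\partial\theta_\ell(H')\ne0$,
hence some component $\Gamma\subseteq\A^1\times B_\ell$ of $\theta_\ell(H')$
dominates $B_\ell$. Let $\tilde Z$ be the normalization of $\A^2$ in the function
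field of $\beta$. The coefficients of the $Q_j$ pull back to functions on the part
of $\tilde Z$ over $S$, and these extend to $\tilde Z$. The image of
$$\{Q_1=Q_2=0\}\subseteq\A^1\times\tilde Z\times B$$
in $\A^1\times\A^2\times B$ is closed and contains the image of $|H'|$, hence that
of $|\bar H'|$. Consequently, over an algebraic closure of $k$, every component of
$\Gamma$ is contained in the curve $Q_1(z;t,b_1)=Q_2(z;t,b_2)=0$ in $\A^3$, for
some point $z$ of $\tilde Z$ over the origin. This curve has degree at most $e^2$.
So the plane curve $B_\ell$ has degree at most $e^2$, which bounds its genus, and
thus $\ell$, independently of $\beta$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{presheaf})]
For every $\ell$, use Proposition \ref{three}b) to choose $\rho_\ell\in\Cor(S,X)$
which vanishes in $h_0(\bar X,\ell D)(S)$ and has $\theta_\ell(\rho_\ell)\ne0$.
A non-constant function congruent to $1$ modulo $n\Sigma_\ell$ has degree at least
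$n$. Hence there is an $n_\ell$ such that the map
$$\chi_\ell:\Cor(S,X)\to\Pic(\bar B_\ell,n_\ell\Sigma_\ell)$$
induced by $\theta_\ell$ satisfies $\chi_\ell(\rho_\ell)\ne0$. Define a subpresheaf
with transfers of $\Ztr(X)$ by
$$K_\ell(T)=\{\alpha\in\Cor(T,X)\mid
\chi_\ell(\alpha\circ\beta)=0\text{ for all }\beta\in\Cor(S,T)\},$$
and let $F_\ell=\Ztr(X)/K_\ell$. By Proposition \ref{three}a), $F_\ell$ is a quotient
of $h_0(\bar X,n_\ell D)$, hence lies in $\RSC$. Let
$$F=\Ztr(X)\Big/\bigcap_\ell K_\ell\ \subseteq\ \prod_\ell F_\ell,\qquad
F'=F\cap\bigoplus_\ell F_\ell,\qquad F''=F/F'.$$
Every section of $F'$ lies in a finite sum of the $F_\ell$, so $F'\in\RSC$.
By Proposition \ref{three}c), every $\partial H$ maps to $F'$. Thus $F''$ is a
quotient of the maximal homotopy invariant quotient of $\Ztr(X)$, and is homotopy
invariant.

Suppose that $F\in\Rec$. Since $X$ is quasi-affine, $\Ztr(X)\to F$ then factors
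through $h_0(\bar X,\ell D)$ for large $\ell$. This gives $\rho_\ell\in K_\ell(S)$,
which contradicts $\chi_\ell(\rho_\ell)\ne0$.
\end{proof}

\noindent{\it Remark.}
If $T$ is affine, then every $\beta\in\Cor(S,T)$ extends to $\A^2$ by
\eqref{hartogs}. Hence $\theta(\alpha\circ\beta)=0$ for all $\alpha\in\Cor(T,X)$,
and $F'(T)=0$.

\section{The sheaf case}
From now on $k$ is perfect. By an essentially smooth scheme we mean a noetherian
scheme which is a filtered limit of smooth schemes with affine \'etale transition
maps. We extend $F\in\NST$ and $\Cor(-,X)$ to such schemes by taking colimits.
A finite flat $W$-scheme $V$ with a map to $X$ defines an element
$[V]\in\Cor(W,X)$, and this is compatible with base change. In particular, a finite
flat map $g:V\to W$ of essentially smooth schemes has a trace $g_*:F(V)\to F(W)$.
A {\it trait} is the spectrum of an essentially smooth henselian discrete
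valuation ring $\O_L$, with fraction field $L$, valuation $v_L$ and maximal ideal
$\m_L$. We refer to the conditions of Theorem \ref{criterion} as a), b), c).

Assume that $F$ satisfies a). Then for connected essentially smooth $W$, the group
$F(W)$ injects into $F(k(W))$, because a non-zero section with nowhere dense support
would give a non-zero element of $H^0_x$ at a generic point $x$ of its support. We
call $b\in F(L)$ {\it regular} if it lies in $F(\O_L)$. The obstruction to extending
a section over a generic point $x$ of the complement of its domain lies in $H^1_x$.
If $x$ has codimension one and $\O_L=\O^h_{W,x}$, then $H^1_x=F(L)/F(\O_L)$ by
excision. Hence if $\dim W\leq2$, an element of $F(k(W))$ which is regular at all
points of codimension one lies in $F(W)$.

The definition of a modulus can be rewritten in terms of curves, as in
\cite{ksy1,ksy2}:

\begin{lemma}\label{curves}
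Let $F$ satisfy a). Then $a\in F(X)$ has modulus $(\bar X,D)$ if and only if
$$(\div f)^*\gamma^*a=0\in F(K)$$
for all finitely generated fields $K/k$, regular projective integral curves $C/K$,
maps $\gamma:C\to\bar X$ with $\gamma(C)\not\subseteq|D|$, and $f\in K(C)^\times$
with $f\equiv1$ modulo $\gamma^*D$.
\end{lemma}

\begin{proof}
The vanishing of $(\partial H)^*a\in F(T)$ can be checked at the generic points
$\Spec K$ of $T$. For an admissible elementary $H$, the generic fiber of its
normalized closure is a curve $C$ as above, $f=1-1/t$ is congruent to $1$ modulo
$\gamma^*D$, and $\partial H=-\gamma_*\div f$. Conversely, for non-constant $f$ the
function $t=1/(1-f)$ makes $C$ into an admissible correspondence over $K$, which
spreads out to a smooth model of $K$.
\end{proof}

\begin{proposition}\label{moving}
Every reciprocity sheaf $F$ satisfies c).
\end{proposition}

\begin{proof}
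Let $W=\Spec A$, with maximal ideal $\m$, and let $c\in F(W)$ vanish on $w$. Write
$c=x^*a$, with $X$ smooth, affine and connected of dimension $d$, $x:W\to X$, and
$a\in F(X)$. Since $k$ is perfect and $A$ is henselian, there is a retraction
$W\to w$. Composing it with $x|_w$ we get $y:W\to X$ with $y|_w=x|_w$ and $y^*a=0$.
Thus it suffices to show that for any two maps $x,y:W\to X$ which agree on $w$, there
is a small $\beta\in\Cor(W,X)$ with
\begin{equation}\label{move}
x^*a-y^*a=\beta^*a .
\end{equation}

Choose a finite map $\pi:X\to\A^d$ which is \'etale at $x(w)$. In characteristic
zero, a general linear projection will do. In characteristic $p$, extend \'etale
coordinates $z_1,\dots,z_d$ at $x(w)$ to generators $z_1,\dots,z_N$ of $\O(X)$, and
perform Noether normalization by the substitutions $z_i\mapsto z_i-z_N^{q^i}$, with
$q$ a large power of $p$. These do not change the $dz_i$. The map $\pi$ is flat, say
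of degree $\delta$. Every map $W\to\A^d$ which agrees with $\pi x$ on $w$ has a
unique lift to $X$ which agrees with $x$ on $w$. Changing one coordinate at a time,
we can therefore assume that
$$\pi x=u,\qquad\pi y=u+\epsilon e,\qquad\text{with }u\in A^d,\ e\in k^d,\
\epsilon\in\m .$$
The map $\lambda:\A^1_W\to\A^d$ given by
$$\lambda(t)=tu+t(t-1)\frac{e-u}{1+\epsilon}$$
satisfies $\lambda(0)=0$, $\lambda(1)=\pi x$ and $\lambda(1+\epsilon)=\pi y$.
Let $C=X\times_{\A^d}\A^1_W$, which is finite flat of degree $\delta$ over $\A^1_W$.
We view $x$ and $y$ as sections of $C\to W$ lying over $t=1$ and $t=1+\epsilon$.
They have the same closed point. Since $\pi$ is \'etale there, the zero scheme
$V(t-1-\epsilon)\subseteq C$ is a disjoint union $y\amalg C'$. Choose $h\in\O(C)$
with $h=1$ on $y$ and $h=0$ on $C'$. Then $h(x)\in1+\m$, and we set
$$g_0=t^n(t-1-\epsilon),\qquad g=g_0+\epsilon\,\frac{h}{h(x)} .$$
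For large $n$ the norm of $g$ to $A[t]$ is monic, hence $V(g)$ is finite over $W$.
It is flat over $W$, because $g\equiv t^n(t-1)$ modulo $\m$ is not a zero-divisor on
the closed fiber of $C$. As $A$ is henselian, $V(g)=V_0\amalg V_1$, where $V_0$ has
the same closed fiber as $V(t^n)$, and $V_1$ the same as $V(t-1)$. The function $g$
vanishes on the disjoint subschemes $x$ and $C'$, and comparing degrees we get
$V_1=x\amalg C'$. Hence
$$[V(g)]-[V(g_0)]=[x]-[y]-\beta,\qquad\text{where }\beta=[V(t^n)]-[V_0].$$
The correspondence $\beta$ is small, because the common closed fiber of $V(t^n)$ and
$V_0$ maps to the finite set $\pi^{-1}(0)$.

It suffices to check \eqref{move} over the fraction field $K$ of $A$, and Lemma
\ref{curves} applies to $K$ by passage to the limit. The cycle
$[V(g)]-[V(g_0)]$ is a sum, with multiplicities, of the divisors of $f=g/g_0$ on the
regular projective models of the components of $C_K$. At the points of these models
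over $t=\infty$, the order of $f-1=\epsilon h/(h(x)g_0)$ tends to infinity with $n$.
All other points map to $X$. So if $(\bar X,D)$ is a modulus for $a$, then for large
$n$ we have $f\equiv1$ modulo the pull-back of $D$, and \eqref{move} follows.
\end{proof}

We now turn to the converse. The first step extracts a uniform bound from c), using
ultraproducts in the manner of \cite{bdld}.

\begin{proposition}\label{uniform}
Let $F$ satisfy a) and c), let $(\bar X,D)$ be a modulus pair for $X$, and let
$a\in F(X)$. Then there is an integer $m\geq1$ with the following property. Let
$x,y:\Spec\O_L\to\bar X$ be maps from a trait which send the generic point to $X$,
and assume that $e=v_L(x^*D)>0$. If $x$ and $y$ agree modulo $\m_L^{me}$, then
$x^*a-y^*a$ is regular.
\end{proposition}

\begin{proof}
Otherwise there is a counterexample $(L_m,x_m,y_m,e_m)$ for every $m\geq2$. For
infinitely many $m$, the maps $x_m$ and $y_m$ factor through one fixed affine open
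subscheme $\Spec A$ of $\bar X$ on which $D$ has an equation $s$. Let
$U=\Spec A[1/s]$. Choose a non-principal ultrafilter on the set of these $m$, and
say ``almost all'' with respect to it. In the ultraproduct of the fields $L_m$,
consider
\begin{align*}
R&=\{(z_m)\mid\text{there is an $N$ with }v_{L_m}(z_m)\geq-Ne_m
\text{ for almost all }m\},\\
\n&=\{(z_m)\mid\text{for every $N$, }v_{L_m}(z_m)\geq Ne_m
\text{ for almost all }m\}.
\end{align*}
Then $R$ is a valuation ring with maximal ideal $\n$. It contains the ultraproduct
of the $\O_{L_m}$, which is a henselian valuation ring of the same field. Hence $R$
is henselian \cite[Cor.\ 4.1.4]{ep}.

Both $x_m^*s$ and $y_m^*s$ have valuation $e_m$. So the $x_m$ and the $y_m$ define
two maps $A[1/s]\to R$, and these agree modulo $\n$. The resulting map
$\Spec R\to U\times U$ sends the closed point to a point $w$ of the diagonal, and
factors through a local map to the henselization $W$ of $U\times U$ at $w$.
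The section $p_1^*a-p_2^*a$ vanishes on $w$, hence by c)
\begin{equation}\label{diag}
p_1^*a-p_2^*a=\beta^*b\in F(W),
\end{equation}
with $Y$ affine, $b\in F(Y)$, and $\beta\in\Cor(W,Y)$ small. Let $z_1,\dots,z_r$
generate $\O(Y)$. The closed points of $|\beta|$ map to closed points of $Y$, so
there are monic polynomials $q_j$ over $k$ such that $q_j(z_j)$ vanishes at them.
Since $|\beta|$ is finite over $W$, we get equations
\begin{equation}\label{integral}
q_j(z_j)^n+c_{j1}\,q_j(z_j)^{n-1}+\dots+c_{jn}=0\quad\text{on }|\beta|,
\end{equation}
with all $c_{ji}$ in the maximal ideal of $\O(W)$. The $c_{ji}$ map to $\n$.

The correspondence $\beta$ and the equations \eqref{diag} and \eqref{integral}
descend to an affine \'etale neighborhood $W'$ of $w$. As $W'$ is of finite
presentation over $U\times U$, the map $\Spec R\to W'$ is given by maps
$w_m:\Spec L_m\to W'$ lifting $(x_m,y_m)$, for almost all $m$. Moreover
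$w_m^*c_{ji}\in\O_{L_m}$ for almost all $m$. By \eqref{integral}, the $z_j$ are then
integral over $\O_{L_m}$ on the support of $\beta\circ w_m$, so that
$\beta\circ w_m$ extends to an element of $\Cor(\Spec\O_{L_m},Y)$. Thus
$x_m^*a-y_m^*a=(\beta\circ w_m)^*b$ is regular, a contradiction.
\end{proof}

Let us say that $b\in F(L)$ has {\it level} $n\geq1$ if $x^*b-y^*b$ is regular for
any two maps of traits $x,y:\Spec\O_{L'}\to\Spec\O_L$ of ramification index one which
agree modulo $\m_{L'}^n$. In the situation of the Proposition, $x^*a$ has level $me$.
The point of the next Lemma is that $n$ does not depend on the different of $g$,
and that $g$ may be inseparable.

\begin{lemma}\label{trace}
Let $F$ satisfy a), and let $\O_L$ and $\O_{L_0}$ be henselizations of smooth
schemes at points of codimension one. Let $g,g':\Spec\O_L\to\Spec\O_{L_0}$ be finite
flat maps which agree modulo $\m_L^n$. If $b\in F(L)$ has level $n$, then
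$g_*b-g'_*b$ is regular.
\end{lemma}

\begin{proof}
We deform $g$ and $g'$ to \'etale maps. Choose \'etale coordinates $y_1,\dots,y_r$
for $\O_{L_0}$ and $z_1,\dots,z_r$ for $\O_L$ over $k$, and a uniformizer $\tau$ of
$\O_L$. Let $A_0$ and $A$ be the henselizations of $\O_{L_0}[u]$ and $\O_L[u]$ at the
ideals $(\m_{L_0},u)$ and $(\tau,u)$. By Hensel's lemma there are unique maps
$G,G':\Spec A\to\Spec A_0$ over $k[u]$ which reduce to $g,g'$ modulo $u$, and satisfy
$$G^*y_i=g^*y_i+uz_i,\qquad G'^*y_i=g'^*y_i+uz_i .$$
By uniqueness they agree modulo $\tau^n$. They are henselizations of maps of smooth
schemes which are quasi-finite at the given point, hence they are finite
\cite[18.5.11]{ega}. They are flat because $A$ and $A_0$ are regular of dimension $2$.

Let $\eta$ be the generic point of the irreducible divisor $\tau=0$ of $\Spec A$. If
$J$ is the Jacobian matrix of $g$, then the Jacobian determinant of $G$ over $k[u]$
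is $\det(J+u\cdot\id)$. This is a monic polynomial in $u$, hence non-zero modulo
$\tau$. So $G$ is \'etale at $\eta$, and the same holds for $G'$. Let
$\xi=G(\eta)=G'(\eta)$, and let $Z$ be its closure. If $\tilde b\in F(A[1/\tau])$ is
the pull-back of $b$, we obtain
$$c=G_*\tilde b-G'_*\tilde b\in F(\Spec A_0-Z).$$
Since $u\ne0$ at $\xi$, the generic point $\Spec L_0$ of the divisor $u=0$ is not in
$Z$, and $c$ restricts to $g_*b-g'_*b$ there. Thus it suffices to show that $c$
extends to $\Spec A_0$, and by a) it suffices to show that $c$ is regular at $\xi$.

Let $T_0$ and $T$ be the traits obtained by henselizing at $\xi$ and $\eta$. The base
change of $G$ to $T_0$ is the disjoint union of a finite \'etale map $G_T:T\to T_0$
and of finite flat $T_0$-schemes on which $\tau$ is invertible. The latter
contribute regular terms to $G_*\tilde b$, and the same holds for $G'$. Since $G_T$
is \'etale, there is a map $\sigma:T\to T$ with $G'_T=G_T\circ\sigma$ and
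$\sigma\equiv\id$ modulo $\tau^n$. It is an isomorphism, being a map of local finite
\'etale $T_0$-schemes which is the identity on the residue field. So modulo regular
elements,
$$c\equiv(G_T)_*\big(\tilde b-(\sigma^{-1})^*\tilde b\big).$$
Now $\tau$ is a uniformizer of $T$, and $b$ has level $n$. Therefore
$\tilde b-(\sigma^{-1})^*\tilde b$ is regular, and so is its trace.
\end{proof}

\begin{proof}[Proof (Theorem \ref{criterion})]
The conditions are necessary by \cite[Thm.\ 0.2]{saito}, \cite[Thm.\ 8]{ksy1} and
Proposition \ref{moving}. Conversely, assume that they hold, and let $a\in F(X)$.
Choose any modulus pair $(\bar X,D)$ for $X$, and $m$ as in Proposition
\ref{uniform}. We show that $a$ has modulus $(\bar X,mD)$.

Let $C/K$ and $\gamma$ be as in Lemma \ref{curves}. Write
$E=\gamma^*D=\sum e_x[x]$ and $b=\gamma^*a\in F(C-|E|)$, and let $f\equiv1$ modulo
$mE$. Choose a non-constant $h\in K(C)$ which vanishes on $|E|$, and set $g=1+h^N$
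and $g'=fg$. For large $N$ both functions are non-constant, and define finite flat
maps $C\to\P^1_K$ which send $|E|$ to $1$. Consider
$$c=g_*b-g'_*b\in F(\P^1_K-\{1\}).$$
For $x\in|E|$, let $g_x,g'_x:\Spec\O^h_{C,x}\to\Spec\O^h_{\P^1_K,1}$ be the induced
maps. Modulo regular elements, $c$ is equal at $1$ to
$$\sum_{x\in|E|}\big((g_x)_*b-(g'_x)_*b\big).$$
The maps $g_x$ and $g'_x$ agree modulo $\m_x^{me_x}$, and $b$ has level $me_x$ at
$x$. By Lemma \ref{trace}, $c$ is regular at $1$. Hence $c\in F(\P^1_K)$, and $c$ is
constant by b). Evaluating at $0$ and $\infty$ gives
$$0=c(0)-c(\infty)=(\div g)^*b-(\div g')^*b=-(\div f)^*b,$$
and we conclude by Lemma \ref{curves}.
\end{proof}

\noindent{\it Example.}
The sheaf $\Ztr(\A^1)$ satisfies a), by the argument for \eqref{hartogs}, and b),
because a proper integral curve has no non-constant map to $\A^1$. Its tautological
section has no modulus, because $\div(1-t^{-n})\ne0$ for all $n\geq 1$. So c) cannot
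be omitted.

\begin{proof}[Proof (Theorem \ref{sheaf})]
We verify the conditions of Theorem \ref{criterion} for $F$. Condition a) follows
from the long exact sequence of local cohomology. Condition b) says that the left
exact functor $\ker\big(F(\P^1_K)\xrightarrow{0^*}F(K)\big)$ vanishes, so it passes
to extensions.

To prove c), let $c\in F(W)$ vanish on $w$. Its image in $F''(W)$ is of the form
$\beta^*b''$, with $Y$ affine, $b''\in F''(Y)$ and $\beta$ small. Let $\Sigma$ be the
finite set of closed points of $Y$ to which the closed points of $|\beta|$ map.
Since $F\to F''$ is a surjection of Nisnevich sheaves, there are an affine \'etale
$Y'\to Y$ and a closed subscheme $\Sigma'\subseteq Y'$ mapping isomorphically to
$\Sigma$, such that $b''|_{Y'}$ lifts to some $b\in F(Y')$. Every component of
$\beta$ is a henselian local scheme, hence its map to $Y$ has a unique lift to $Y'$
which sends the closed point to $\Sigma'$. This defines $\beta'\in\Cor(W,Y')$ with
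image $\beta$. The cycle $\beta'|_w$ is supported on
$w\times\Sigma'\cong w\times\Sigma$ and has image $\beta|_w=0$. So it vanishes, and
$\beta'$ is small.

The section $c-\beta'^*b$ lies in $F'(W)$ and vanishes on $w$. It is therefore equal
to $\beta_1^*b_1$, with $Y_1$ affine, $b_1\in F'(Y_1)$ and $\beta_1$ small. Thus $c$
is the pull-back of $(b,b_1)\in F(Y'\amalg Y_1)$ along the small correspondence
$\beta'+\beta_1$.

Finally, subsheaves of reciprocity sheaves are reciprocity sheaves by definition,
and quotient sheaves by \cite[Thm.\ 0.1]{saito}.
\end{proof}

\begin{corollary}
Let $k$ be perfect.

a) The complexes whose cohomology sheaves are reciprocity sheaves form a
triangulated subcategory of $D(\NST)$.

b) If $F\in\PST$ has a finite filtration with graded pieces in $\RSC$, then $F_\Nis$
is a reciprocity sheaf.
\end{corollary}

\begin{proof}
The first statement holds for any Serre subcategory. The second follows from
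Theorem \ref{sheaf}, because sheafification is exact and preserves $\RSC$.
\end{proof}

\end{document}
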